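\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\eps{\varepsilon}
\def\vp{\varphi}
\def\hn{\hat n}
\def\hw{\widehat w}
\def\bx{\mathbf{x}}
\def\bE{\mathbb{E}}
\def\bP{\mathbb{P}}
\def\bR{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cL{\mathcal{L}}
\def\cS{\mathcal{S}}
\def\cW{\mathcal{W}}
\def\tr{\operatorname{tr}}

\begin{document}

\title{Diffusion of electron speeds in a thermostatted system\\
with deterministic scatterers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $N$ particles in a Sinai billiard with finite horizon, driven by an
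electric field $E$ and coupled through a Gaussian thermostat. The motion is
deterministic and the initial state has a density. We prove that as $E\to0$,
on the time scale $|E|^{-2}$, the speeds converge to the diffusion conjectured
by Bonetto, Chernov, Korepanov and Lebowitz, up to the first time some speed
falls to an arbitrarily small fixed level. Such a limit was known only for
random collisions whose rate does not depend on the speed.

For random collisions with speed-dependent rates, including the rate
proportional to the speed, we prove convergence for all times and obtain the
conjectured stationary distribution.

The proof for billiards rests on a shadowing map that makes the paths of the
particles independent for a short time, and on an estimate of its Jacobian.
\end{abstract}

\section{Introduction}

Charged particles that bounce off heavy obstacles in a weak field $E$ have two
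time scales. They forget their directions after a few collisions, while their
speeds need a time of order $|E|^{-2}$ to change. One expects the speeds to obey
a closed stochastic equation on the longer scale, even if the microscopic motion
contains no randomness. In this paper we derive such an equation for an
interacting system in which only the initial state is random.

The system consists of $N$ particles in a periodic array of convex scatterers.
A Gaussian thermostat fixes their total kinetic energy and thereby couples them.
For $N=1$ it was introduced by Moran and Hoover~\cite{MH}, and Chernov, Eyink,
Lebowitz and Sinai~\cite{CELS} proved Ohm's law for it. The case $N\ge2$ was
explored numerically in~\cite{BDLR}. Bonetto, Chernov, Korepanov and
Lebowitz~\cite{BCKL13} then found, by a formal expansion, a stochastic
differential equation for the speeds and its stationary distribution. They
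conjectured that both are the same for all billiard tables, up to a time scale,
and for random collisions at a rate proportional to the speed.

In~\cite{BCKL18} the same authors proved a diffusion limit for a simpler model.
There the collisions are random, their rate does not depend on the speed, and
the outgoing direction is uniform. The proof uses rough paths and needs a
driving noise that is independent of the speeds, so it covers neither of the two
models in the conjecture. The limit $N\to\infty$ at a fixed field is treated
in~\cite{BCELM} for random collisions and in~\cite{Ca} for billiards. The
deterministic system with finitely many particles appears as Problem~8.10 in the
recent survey~\cite{DL26}.

Here we prove the conjectured equation for the deterministic billiard, for every
$N\ge2$ and every table with finite horizon. The result holds until one of the
particles nearly stops. We do not prove that it continues after that time;
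Section~\ref{sec:zero} explains the obstacle. For random collisions there is no
such restriction. We treat speed-dependent rates and non-uniform outgoing
directions, for all times and in the stationary state. This contains the main
theorem of~\cite{BCKL18}.

\begin{rmk}
The use of a martingale problem together with shadowing is due to
Dolgopyat~\cite{Do}. Chernov and Dolgopyat developed it for one light billiard
particle~\cite{CD1,CD2}, and Dolgopyat and Liverani for weakly coupled smooth
geodesic flows~\cite{DoL}. These works construct standard pairs for the coupled
dynamics. For $N$ billiard flows, with different expansion rates and
unsynchronized collisions, we avoid that construction. We solve one boundary
value problem along the entire past orbit, and use standard pairs only for a
single particle.
\end{rmk}

Section~\ref{sec:MR} describes the models and states the two theorems.
Section~\ref{sec:pf} proves the theorem on billiards, apart from a decoupling
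lemma which is proved in Section~\ref{sec:dec}. Section~\ref{sec:random} deals
with random collisions, and Section~\ref{sec:zero} with what remains open.

\section{Model and Results}\label{sec:MR}

Let $N\ge2$ and $E=\eps\hn$, where $\hn$ is a unit vector and $\eps>0$. Between
collisions the positions $q_k$ and velocities $p_k$ satisfy
\begin{equation}\label{eq:motion}
 \dot q_k=p_k,\qquad \dot p_k=E-\frac{\sum_jE\cdot p_j}{U}\,p_k,
 \qquad U=\sum_j|p_j|^2 .
\end{equation}
The quantity $U$ is conserved, and after rescaling we take $U=1$. Collisions
change directions but not the speeds $v_k=|p_k|$. We write
$v=(v_1,\dots,v_N)$ and $v^\eps(t)=v(\eps^{-2}t)$.

In the \emph{deterministic model} the particles move on the two-dimensional
torus and reflect specularly off finitely many disjoint convex scatterers with
smooth boundaries of positive curvature. They do not collide with each other.
The horizon is finite: in the periodic lift to the plane, every line passes
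through the interior of a scatterer.

Let $F_0$ be the collision map of the billiard without field. Its coordinates
are the arclength $r$ on the boundary and the angle $\vp$ with the normal, and it
preserves the probability measure $\mu_0$ proportional to
$\cos\vp\,dr\,d\vp$. Let $\tau$ be the length of a flight and $\Delta$ its
displacement in the direction $\hn$. Put
\begin{equation}\label{eq:D}
 \bar\tau=\mu_0(\tau),\qquad C_l=\mu_0(\Delta\cdot\Delta\circ F_0^l),\qquad
 D=\frac1{\bar\tau}\Bigl(\frac{C_0}2+\sum_{l\ge1}C_l\Bigr).
\end{equation}
The $C_l$ decay exponentially, $D>0$, and the billiard flow is
mixing~\cite{BS,CM}.

For a path of speeds and $0<a<N^{-1/2}$, let $\mathsf t_a$ be the first time at
which $\min_kv_k\le a$. Our main result is the following.

\begin{thm}\label{thm:main}
In the deterministic model, let the initial state have a fixed law that is
absolutely continuous on the energy surface $U=1$. Let $v^0$ be the solution of
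the It\^o equation
\begin{equation}\label{eq:SDE}
 dv_k=\sqrt{2D}\,\sum_j\frac{\delta_{kj}-v_kv_j}{\sqrt{v_j}}\,dW_j
      -D\,v_k\sum_j\Bigl(\frac1{v_j}-v_j\Bigr)dt
\end{equation}
with the same initial speeds, where the $W_j$ are independent standard Brownian
motions. Then for every $a$, as $\eps\to0$, the process $v^\eps$ stopped at
$\mathsf t_a$ converges weakly in $C^0([0,\infty),\bR^N)$ to $v^0$ stopped at
$\mathsf t_a$.
\end{thm}

\begin{rmk}
The table enters only through $D$. Equation~\eqref{eq:SDE} is the one proposed
in~\cite{BCKL13}. The arXiv version of that paper prints the drift with the
opposite sign; the sign here is the one that conserves $\sum_kv_k^2$.
\end{rmk}

In the \emph{random model} the velocities lie in $\bR^d$, $d\ge2$, and positions
play no role. Particle $k$ collides at rate $\lambda v_k^\beta$, where
$\lambda>0$ and $0\le\beta\le1$. Its direction $\omega$ is then replaced by a
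random direction $\omega'$ whose density on the sphere is a function of
$\omega\cdot\omega'$. Let $c_1<1$ be the mean of $\omega\cdot\omega'$, and in this
model put
\[
 D=\frac1{d\lambda(1-c_1)},\qquad b=2+\beta,\qquad
 x_k=\frac{v_k^b}{\sum_jv_j^b}.
\]
The map $v\mapsto x$ is a homeomorphism from $\{|v|=1,\ v_k\ge0\}$ onto the
simplex. For smooth functions $g$ on the simplex define
\begin{equation}\label{eq:G}
 \cG g=\frac{bD}{\sum_jv_j^b}\Bigl[b\sum_{j,k}x_j(\delta_{jk}-x_k)\,
 \partial_j\partial_kg
 +\sum_k\bigl(d(1-Nx_k)+(b-1)(v_k^2-x_k)\bigr)\partial_kg\Bigr].
\end{equation}

\begin{thm}\label{thm:random}
In the random model the following hold as $\eps\to0$.
\begin{itemize}
\item[(a)] If $v(0)$ converges in law, then $v^\eps$ converges weakly in
$C^0([0,\infty),\bR^N)$. In the coordinates $x$, the limit is the unique
solution of the martingale problem for $\cG$.
\item[(b)] If the velocities are distributed according to any stationary law,
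then the law of the speeds converges weakly to the probability measure on
$\{|v|=1,\ v_k\ge0\}$ with density
\begin{equation}\label{eq:stat}
 \mathrm{const}\cdot\Bigl(\sum_kv_k^b\Bigr)^{-(dN-1)/b}\prod_kv_k^{d-1}.
\end{equation}
\end{itemize}
\end{thm}

\begin{rmk}
By It\^o's formula, while all speeds are positive the limit in~(a) has the noise
term $\sqrt{2D}\sum_j(\delta_{kj}-v_kv_j)v_j^{-\beta/2}dW_j$ and the drift
\[
 D\Bigl[(d-1-\beta)v_k^{-1-\beta}-(1-\beta)v_k^{1-\beta}
 -v_k\sum_j\bigl((d-\beta)v_j^{-\beta}-(2-\beta)v_j^{2-\beta}\bigr)\Bigr].
\]
For $\beta=0$ and $c_1=0$ this is the equation of~\cite{BCKL18}. For $d=2$ and
$\beta=1$ it is~\eqref{eq:SDE}, and~\eqref{eq:stat} is the distribution predicted
in~\cite{BCKL13}.
\end{rmk}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:pf}

\subsection{Strategy}

We show that the limit solves a martingale problem. There are about $\eps^{-2}$
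flights, and in each one the speeds change by $\eps$ times the displacement. So
we must find the mean displacement of a flight, given the past, with an error
$o(\eps)$.

To do so we alter the dynamics during a time $T\approx\log^2\eps$, so that the
particles follow independent paths. This changes the equations by $O(\eps^2T)$.
Lemma~\ref{lm:dec} shows that it changes the relevant probabilities by only
$O(\eps^{5/4}T^6)$. For independent paths we can use the known theory of one
particle. The remaining terms are of order $\eps^2$ per flight, and for them the
ergodic theorem is enough.

\subsection{Slow variables and an invariant measure}

Let $P_k(t)=c(t)p_k(t)$, where $\dot c=c\sum_jE\cdot p_j$. This substitution
underlies the Hamiltonian form of the thermostat~\cite{DM}. Then $|P|=c$ and
$\dot P_k=\eps|P|\hn$. Write $P_k=w_k\omega_k$ with
$\omega_k=(\cos\theta_k,\sin\theta_k)$, and let $\omega_k^\perp$ be $\omega_k$
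rotated by $\pi/2$. The state $\bx=(q,\theta,w)$ evolves by
\begin{equation}\label{eq:lift}
 \dot q_k=v_k\omega_k,\qquad
 \dot\theta_k=\eps\,\frac{\hn\cdot\omega_k^\perp}{v_k},\qquad
 \dot w_k=\eps|w|\,\hn\cdot\omega_k,\qquad v_k=\frac{w_k}{|w|}.
\end{equation}
The divergence of the vector field in the variables $(q,P)$ equals
$\frac d{dt}\log|P|$. Hence the flow, reflections included, preserves the
measure $\mu=|P|^{-1}dq\,dP$.

We give $c(0)$ an independent law with a density, so that $\bx(0)$ has a density
$\rho$. Approximating in total variation, we may assume that $\rho$ is smooth
and compactly supported, with all $w_k>0$ on its support.

Let $X_k=\hn\cdot q_k$, with $q_k$ lifted to the plane. For a smooth function $f$
on $(0,\infty)^N$,
\begin{equation}\label{eq:df}
 df(w)=\eps\sum_k\cD_kf(w)\,dX_k,\qquad \cD_k=\frac{|w|^2}{w_k}\,\partial_k .
\end{equation}
The generator of the limit will be $\cL=\sum_k\cL_k$, where
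\begin{equation}\label{eq:L}
 \cL_kf=D\bigl(v_k\cD_k^2f+v_k^{-1}\cD_kf\bigr)
       =D\Bigl(\frac{|w|^3}{w_k}\,\partial_k^2f+2|w|\,\partial_kf\Bigr).
\end{equation}
By It\^o's formula, if $w$ has generator $\cL$, then $w/|w|$
solves~\eqref{eq:SDE}.

Fix $t_*>0$ and a box $\Lambda_K=[1/K,K]^N$ whose interior contains all initial
values of $w$. For an integer $j\ge0$, let $\hw_j$ be $w(j)$ with each coordinate
rounded down to a multiple of $\eps^{1/4}$. Put
\[
 \cF_j=\sigma(\hw_0,\dots,\hw_j),\qquad
 \kappa=\min\{j:\hw_j\notin\Lambda_K\}\wedge\lfloor\eps^{-2}t_*\rfloor .
\]
From now on $\eps$ is small. Positive constants $C,c$ may depend on the table
and on $N,K,t_*,\rho,f$, but not on $\eps$ or $j$. While $w\in\Lambda_{3K}$, the
flights have curvature $O(\eps)$ and last between $c$ and $C$ units of time.

On $\{\kappa>j\}$ we have $w(t)\in\Lambda_{2K}$ for all $t\le j+\eps^{-1/2}$.
Since $\mu$ is invariant, for such $t$ and every set $A$,
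\begin{equation}\label{eq:dom}
 \bP(\kappa>j,\ \bx(t)\in A)\le C\mu\bigl(A\cap\{w\in\Lambda_{2K}\}\bigr).
\end{equation}
The theorem will follow from the next statement.

\begin{prop}\label{pr:mart}
For every smooth $f$,
\[
 \bE\Bigl[G\Bigl(f(w(\sigma'))-f(w(\sigma))
 -\eps^2\int_\sigma^{\sigma'}\cL f(w(t))\,dt\Bigr)\Bigr]\to0
 \quad\text{as }\eps\to0,
\]
uniformly over $(\cF_j)$-stopping times $\sigma\le\sigma'\le\kappa$ and
$\cF_\sigma$-measurable $G$ with $|G|\le1$.
\end{prop}

\subsection{One particle}

For small $e>0$, let $F_e$ be the collision map of one particle of unit speed
whose path has curvature $e\,\hn\cdot\omega^\perp$. This is~\eqref{eq:motion} with
$N=1$ and field $e\hn$. We keep the symbols $\tau$ and $\Delta$ for its flights.

A standard family $\cS$ is a probability mixture of homogeneous unstable curves
carrying regular densities, and $Z(\cS)$ is the mean of the reciprocal length of
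its curves; see~\cite[Chapter~7]{CM}. We use three known facts, in which $C$ and
$\vartheta<1$ do not depend on $e$. The first two are Chernov's growth and
equidistribution estimates~\cite{Ch01,Ch08} (see also~\cite{DZ} for uniform cones
and constants). The third is Ohm's law~\cite{CELS,CZZ}.
\begin{itemize}
\item[(S1)] $F_e^p\cS$ is a standard family, and
$Z(F_e^p\cS)\le C(1+\vartheta^pZ(\cS))$. On each of its curves,
$\tau\circ F_e^{-q}$ and $\Delta\circ F_e^{-q}$ oscillate by at most
$C\vartheta^q$, for $1\le q\le p$.
\item[(S2)] $F_e$ has an invariant probability measure $\nu_e$ such that
$|\cS(\Delta\circ F_e^q)-\nu_e(\Delta)|\le C\vartheta^q$ for $q\ge0$, uniformly over
families with $Z(\cS)$ below a given bound.
\item[(S3)] $\nu_e(\Delta)=D\bar\tau e+o(e)$.
\end{itemize}
Write $\tau_l=\tau\circ F_e^l$ and $\Delta_l=\Delta\circ F_e^l$. We allow ourselves
to increase $\vartheta<1$.

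\begin{prop}\label{pr:one}
Let $(r,\vp)$ have a density with Lipschitz constant at most $B$, where $B$ is
large. Let $i\ge C\log B$ and $l<i$. Let $\psi$ be a function of
$(\tau_0,\Delta_0,\dots,\tau_l,\Delta_l)$ that is bounded by $1$ and
$1$-Lipschitz in the $\ell^1$ norm. Then
\[
 \bigl|\bE[\psi\,(\Delta_i-\nu_e(\Delta))]\bigr|\le C(\vartheta^{i-l}+B^{-1}).
\]
\end{prop}

\begin{proof}
Divide the collision space into squares of side about $B^{-2}$. Discard those
that touch $\{|\vp|=\pi/2\}$, make the density constant on each of the others,
and normalize. This costs $C/B$ in total variation. Foliate the squares by
unstable segments and cut these along the homogeneity lines. The result is a
standard family $\cS$ with $Z(\cS)\le B^C$.

Let $p=\lceil(l+i)/2\rceil$. By (S1), $Z(F_e^p\cS)\le C$, and on each curve $W$ of
$F_e^p\cS$ the function $\psi$ is within $C\vartheta^{p-l}$ of a constant
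$\psi_W\in[-1,1]$. Multiplying the weights of the curves by $\psi_W+2$ and
normalizing gives another standard family with bounded $Z$. Apply (S2) with
$q=i-p$ to both families, and use $\psi_W=(\psi_W+2)-2$.
\end{proof}

\subsection{Decoupled dynamics}\label{sec:hybrid}

Let $T=\lceil\log^2\eps\rceil$. Fix an integer $1\le j<\eps^{-2}t_*$ and a vector
$\xi=(\xi_1,\dots,\xi_N)$ with $\xi_k\in\bR^3$, $|\xi_k|\le1$. For
$\alpha\in[0,1]$ define the \emph{$\alpha$-orbit} of an initial state as follows.
It obeys~\eqref{eq:lift} up to time $j$. At time $j$, each $(q_k,\theta_k)$ is
shifted by $\alpha\eps^2\xi_k$. On $[j,j+T]$ it obeys~\eqref{eq:lift} with the
equation for $\theta_k$ replaced by
\begin{equation}\label{eq:hyb}
 \dot\theta_k=\eps\,\hn\cdot\omega_k^\perp
 \Bigl(\frac{1-\alpha}{v_k}+\frac{\alpha v_k}{\bar v_k^2}\Bigr),
 \qquad \bar v=v(j).
\end{equation}
The $0$-orbit is the true orbit, and we call the $1$-orbit \emph{decoupled}.
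On the decoupled orbit, the path of particle $k$ after time $j$ has curvature
$e_k\,\hn\cdot\omega_k^\perp$ with $e_k=\eps/\bar v_k^2$. It is therefore a
trajectory of $F_{e_k}$. The other particles affect only how fast it is
traversed. Formula~\eqref{eq:df} remains valid after time $j$.

\begin{lemma}\label{lm:dec}
Let $\eps_1=\eps^{5/4}T^6$. There is a set $\Omega_j\subset\{\kappa>j\}$ of
initial states, and for each $\xi$ a map $H\colon\Omega_j\to\{\kappa>j\}$, with the
following properties.
\begin{itemize}
\item[(a)] $\bP(\{\kappa>j\}\setminus\Omega_j)\le C\eps_1$. The measures
$H_*(\bP|_{\Omega_j})$ and $\bP|_{\{\kappa>j\}}$ differ by at most $C\eps_1$ in
total variation.
\item[(b)] The true orbit of $\bx\in\Omega_j$ and the decoupled orbit of $H\bx$
have the same $\hw_0,\dots,\hw_j$. In both, each particle has the same number of
collisions before each integer time up to $j+T$. At corresponding collisions,
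the lifted positions and the values of $w$ differ by at most $C\eps^2T^3$.
\item[(c)] On the decoupled orbit of $\bx\in\Omega_j$, the first collision of each
particle after time $j$ is with a scatterer that does not depend on $\xi$, and
satisfies $\cos^2\vp\ge c\eps^{3/2}$.
\end{itemize}
\end{lemma}

We prove this in Section~\ref{sec:dec}.

\subsection{Drift and variance}

Fix $k$ and put $h=\cD_kf$. Let $t_1<t_2<\cdots$ be the collision times of
particle $k$, let $n(t)$ be the number of them up to time $t$, and let
$\Delta_i=X_k(t_{i+1})-X_k(t_i)$. Fix a large integer $L$; the constants $C$ will
not depend on it. For $i>L$ split the contribution of the $i$-th flight as
\begin{gather*}
 \eps\int_{t_i}^{t_{i+1}}h(w)\,dX_k-\eps^2\int_{t_i}^{t_{i+1}}\cL_kf(w)\,dt
 =Y_i+B_i,\\
 Y_i=\eps\,h(w(t_{i-L}))\,\Delta_i
     -\eps^2D\bar\tau\,\frac h{v_k^2}(w(t_{i-L})).
\end{gather*}
Then $|Y_i|\le C\eps$ and $|B_i|\le CL\eps^2$. Take $m=\lfloor cT\rfloor$, with $c$
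so small that every time interval of length $T$ contains at least $m+2$
collisions of the particle. For $j\ge1$ let
\[
 \Phi_j=\sum_{n(j-1)<i-m\le n(j)}Y_i .
\]
This sum has at most $C$ terms.

\begin{prop}\label{pr:Y}
$|\bE[G\Phi_j]|\le\eps^2(C\vartheta^L+o(1))$, uniformly in $j$ and in
$\cF_j$-measurable $G$ with $|G|\le1_{\{\kappa>j\}}$.
\end{prop}

\begin{proof}
Let $\Phi_j^\xi$ be the same sum along the decoupled orbit, and zero if that
orbit is undefined. By Lemma~\ref{lm:dec}(b), on $\Omega_j$ we have $G\circ H=G$
and $|\Phi_j^\xi\circ H-\Phi_j|\le C\eps^3T^3$. By part~(a),
\[
 \bE[G\Phi_j]=\bE[G\Phi_j^\xi;\Omega_j]+O(\eps\eps_1),
 \qquad\text{and}\qquad \eps\eps_1=o(\eps^2).
\]
We average this over independent $\xi_1,\dots,\xi_N$ with a fixed smooth density
supported in the unit ball. It now suffices to fix $\bx\in\Omega_j$ and $\xi_p$
for $p\ne k$, and to show that along the decoupled orbit
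\begin{equation}\label{eq:Ygoal}
 |\bE_{\xi_k}Y_i|\le\eps^2(C\vartheta^L+o(1)).
\end{equation}
For the rest of the proof we number the collisions from time $j$, so that
$m-C<i\le m$.

Let $s_l$ be the length of the path of particle $k$ from time $j$ to its $l$-th
collision. Let $\mathsf X_p(s)$ be the displacement along $\hn$ of particle $p$
after it has travelled a length $\bar v_ps/\bar v_k$ from time $j$. For $p\ne k$
this is a Lipschitz function that does not depend on $\xi_k$. On $[j,j+T]$ the
vector $w$ stays within $C\eps T$ of $\bar w=w(j)$. So by time $t_l$ particle $p$
has travelled a length $\bar v_ps_l/\bar v_k+O(\eps T^2)$, and~\eqref{eq:df} gives
\begin{equation}\label{eq:Yexp}
 Y_i=\eps h(\bar w)\Bigl(\Delta_i-\frac{D\bar\tau\eps}{\bar v_k^2}\Bigr)
 +\eps^2\sum_p\cD_ph(\bar w)\,\mathsf X_p(s_{i-L})\,\Delta_i+O(\eps^3T^2).
\end{equation}

The shifted state $(q_k,\theta_k)$ has a density with Lipschitz constant
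$O(\eps^{-8})$. By Lemma~\ref{lm:dec}(c), it is a smooth function, with bounded
derivatives, of the coordinates $(r,\vp)$ of the first collision and of $s_1$.
Integrating out $s_1$, we see that $(r,\vp)$ has a density with Lipschitz
constant $B=C\eps^{-8}$. Since $i\ge c\log^2\eps$, Proposition~\ref{pr:one}
applies. With $\psi=1$ and (S3) it gives
$\bE_{\xi_k}\Delta_i=D\bar\tau\eps/\bar v_k^2+o(\eps)$. Thus the first term
in~\eqref{eq:Yexp} has mean $o(\eps^2)$.

As $\xi_k$ varies, $s_1$ and $\mathsf X_k(s_1)$ vary by
$O(\eps^2/\cos\vp)=O(\eps^{5/4})$. We replace them by constants, which changes
$\mathsf X_p(s_{i-L})$ by $O(\eps^{5/4})$. Then
\[
 \mathsf X_p(s_{i-L})=\mathsf X_p(s_1)+\sum_{1\le l<i-L}\psi_l,\qquad
 \psi_l=\mathsf X_p(s_{l+1})-\mathsf X_p(s_l),
\]
and the first term is a bounded constant. For $p=k$ we have $\psi_l=\Delta_l$.
For $p\ne k$, $\psi_l$ is a bounded Lipschitz function of the lengths of the
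flights $1,\dots,l$ of particle $k$. In both cases Proposition~\ref{pr:one} and
(S3) give $|\bE_{\xi_k}[\psi_l\Delta_i]|\le C(\vartheta^{i-l}+\eps)$. The sum over
$l$ is at most $C(\vartheta^L+\eps T)$, which proves~\eqref{eq:Ygoal}.
\end{proof}

For the terms $B_i$ we argue as in Anosov's averaging theorem~\cite{An}.

\begin{prop}\label{pr:B}
$\displaystyle\limsup_{\eps\to0}\,
\bE\max_{n\le n(\kappa)}\Bigl|\sum_{L<i\le n}B_i\Bigr|\le C\vartheta^L$.
\end{prop}

\begin{proof}
For an integer $s$, let $b_s^\eps(\bx)=\eps^{-2}\sum_{t_{i-L}\in[0,s)}B_i$, computed
along the orbit of $\bx$. Cut time into blocks of length $s$. An incomplete block
contributes $o(1)$. By~\eqref{eq:dom}, the expectation in the statement is at
most
\[
 \frac Cs\int_{\{w\in\Lambda_{2K}\}}|b_s^\eps|\,d\mu+o(1).
\]
For almost every $\bx$, the orbit without field has only transversal
collisions, none at time $0$ or $s$. On bounded time intervals it is the limit of
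the orbits with field. By~\eqref{eq:df}, $b_s^\eps$ therefore converges boundedly
almost everywhere to the sum $b_s^0$ of the terms
\[
 \sum_p\cD_ph\int_{t_i}^{t_{i+1}}\bigl(X_p(t)-X_p(t_{i-L})\bigr)dX_k(t)
 +\frac{D\bar\tau h}{v_k^2}-(t_{i+1}-t_i)\,\cL_kf ,
\]
computed without field and with $w$ constant.

For fixed $w$, the flow without field is a product of mixing flows, so it is
ergodic. In equilibrium the integrals with $p\ne k$ have mean zero, because the
particles are independent and have mean velocity zero. The integral with $p=k$
equals $\frac12\Delta_i^2+\Delta_i\sum_{l=1}^L\Delta_{i-l}$. The mean duration of a
flight is $\bar\tau/v_k$. By~\eqref{eq:L} and the ergodic theorem, as
$s\to\infty$,
\[
 \frac{b_s^0}s\to\frac{v_k}{\bar\tau}\,\cD_kh\cdot
 \Bigl(\frac{C_0}2+\sum_{l=1}^LC_l-D\bar\tau\Bigr)
\]
boundedly almost everywhere. By~\eqref{eq:D} this limit is $O(\vartheta^L)$.
\end{proof}

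\begin{proof}[Proof of Proposition~\ref{pr:mart}]
By~\eqref{eq:df}, the expression that multiplies $G$ is, up to $O(\eps L)$, the
sum over $k$ of the terms $Y_i+B_i$ for the flights in $[\sigma,\sigma']$. The sum
of the $Y_i$ differs from $\sum_{j\ge1}1_{\{\sigma\le j<\sigma'\}}\Phi_j$ by
$O(\eps m)=o(1)$. The variable $G1_{\{\sigma\le j<\sigma'\}}$ is $\cF_j$-measurable
and vanishes unless $\kappa>j$. By Propositions~\ref{pr:Y} and~\ref{pr:B}, the
expectation is at most $C\vartheta^L+o(1)$ in absolute value. Let $L\to\infty$.
\end{proof}

\subsection{Limiting behavior}

Let $w^\eps(t)=w(\eps^{-2}t\wedge\kappa)$. Apply Proposition~\ref{pr:mart} to
$f=|w|^2$ with $G=1$, and to $f=w_k$ with $G$ a multiple of the $k$-th coordinate
of $\hw_\sigma$. If $\sigma'-\sigma\le\eps^{-2}t+1$, this gives
\[
 \bE|w(\sigma')-w(\sigma)|^2\le Ct+o(1).
\]
By Aldous' criterion~\cite{Al}, the step processes
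$\hw_{\lfloor\eps^{-2}t\rfloor\wedge\kappa}$ are tight. Their jumps and their
distance from $w^\eps$ are $O(\eps^{1/4})$, so the $w^\eps$ are tight in $C^0$.

Let $(w^0,\kappa^0)$ be a limit point of $(w^\eps,\eps^2\kappa)$. In
Proposition~\ref{pr:mart} take for $G$ continuous functions of past values of the
step process and of $\eps^2\sigma$, with $\sigma=\lfloor\eps^{-2}t\rfloor\wedge\kappa$.
It follows that
\[
 f(w^0(t))-\int_0^{t\wedge\kappa^0}\cL f(w^0(s))\,ds
\]
is a martingale. Unless $\kappa^0=t_*$, the point $w^0(\kappa^0)$ is not in the
interior of $\Lambda_K$. The coefficients of $\cL$ are smooth. Hence, up to $t_*$
and the first exit from that interior, $w^0$ is the diffusion with generator
$\cL$.

For this diffusion, $\log|w|$ has bounded drift and variance until
$\mathsf t_a$. So the probability that it leaves the interior of $\Lambda_K$ by
time $\mathsf t_a\wedge t_*$ tends to zero as $K\to\infty$. When $v_k$ reaches $a$,
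its diffusion coefficient is positive, so it crosses that level at once. Stopping
at $\mathsf t_a$ is therefore continuous at almost every limit path. Since $K$ and
$t_*$ are arbitrary, Theorem~\ref{thm:main} follows. \qed

\section{Decoupling of the particles}\label{sec:dec}

It remains to prove Lemma~\ref{lm:dec}. The steps are these.
\begin{itemize}
\item We discard the orbits that come too close to a singularity.
\item We solve the linearized equations on all of $[0,j+T]$, with boundary
conditions at both ends. In a weighted norm the coupling is a small
perturbation, however large $j$ is, and grazing collisions do not affect the
bound.
\item As $\alpha$ goes from $0$ to $1$, we move the initial state so that the
directions at time $j+T$ stay fixed. This defines $H$.
\item We write the derivative of the logarithm of its Jacobian as a trace, which
the same linear estimate controls.
\end{itemize}
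Throughout, $0\le t\le j+T$ and
\[
 \gamma(t)=e^{(t-j)/T},\qquad \eta(t)=\eps^{3/2}\gamma(t)^{1/2},\qquad
 \delta_*(t)=\eps^2T^3\gamma(t).
\]
Note that $\delta_*/\eta\to0$ uniformly. In this section $t_i$ and $\vp_i$ run over
the collisions of all the particles. We add $\bar w(t)=w(t\wedge j)$ to the state,
so that~\eqref{eq:hyb} is an ordinary differential equation.

\subsection{Regular orbits}

Call a true orbit \emph{regular} if on $[0,j+T]$ it has the following properties.
\begin{itemize}
\item[(R1)] At a collision at time $t$ we have $\cos^2\vp\ge\eta(t)$, and all other
particles are at distance at least $\eta(t)$ from the scatterers.
\item[(R2)] Each flight stays at distance at least $\eta(t)$ from all lifted
scatterers other than those at its ends.
\item[(R3)] At each integer time $t$, all particles are at distance at least
$\eta(t)$ from the scatterers. If $t\le j$, each $w_k$ is at distance at least
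$\eta(t)$ from $\eps^{1/4}\mathbb Z$.
\end{itemize}
For a regular orbit put
\[
 \cE=T^2\sum_i\frac{\delta_*(t_i)}{\cos^3\vp_i}.
\]
Let $\Omega_j$ be the set of states in $\{\kappa>j\}$ whose orbit is regular and
has $\cE\le1$.

\begin{prop}\label{pr:reg}
$\bP(\{\kappa>j\}\setminus\Omega_j)\le C\eps_1$ and
$\bE[\cE;\Omega_j]\le C\eps_1$.
\end{prop}

\begin{proof}
We use~\eqref{eq:dom} on each time interval $[n,n+1]$. On $\{w\in\Lambda_{2K}\}$,
the flux of $\mu$ through the collisions of a particle is at most
$C\cos\vp\,dr\,d\vp$ times the volume in the other variables. So (R1) fails with
probability $O(\eta(n))$. The sets excluded in (R3) have measure
$O(\eps^{-1/4}\eta(n))$. Suppose (R2) fails and (R3) does not. Then at a local
minimum of the distance, some particle moves parallel to a scatterer at distance
$O(\eta(n))$ from it. The hypersurface of such states has flux $O(\eta(n))$.
Summing over $n$, the probability that $\kappa>j$ and the orbit is not regular is
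at most $C\eps^{5/4}T$.

By the same flux bound, the expectation of $\cE$ over regular orbits with
$\kappa>j$ is at most
\[
 CT^2\sum_n\delta_*(n)\,\eta(n)^{-1/2}
 =C\eps^{5/4}T^5\sum_n\gamma(n)^{3/4}\le C\eps_1 .
\]
Markov's inequality completes the proof.
\end{proof}

\subsection{The linearized boundary value problem}

Consider an $\alpha$-orbit with $w\in\Lambda_{3K}$ whose collisions are
transversal, occur one at a time, and avoid integer times. A variation
$\zeta=(\delta q,\delta\theta,\delta w,\delta\bar w)$ satisfies $\dot\zeta=A(t)\zeta$
between collisions, where $A$ is the derivative of the vector field. At
collisions it satisfies $\zeta^+=J_i\zeta^-$ for a matrix $J_i$. The shift at time
$j$ does not change $\zeta$.

We add a source to these equations. It is a vector measure $\chi$ on $[0,j+T]$,
and an atom at a collision time acts just after the collision. The boundary
conditions are
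\begin{equation}\label{eq:bc}
 \delta q_k(0)\perp\omega_k(0)\ \text{ for all }k,\qquad
 \delta\theta(0)=\delta w(0)=\delta\bar w(0)=0,\qquad \delta\theta(j+T)=0 .
\end{equation}
We use the norms
\[
 \|\zeta\|=\sup_t\frac{|\zeta(t)|}{\gamma(t)},\qquad
 \|\chi\|=\sup_t\frac{|\chi|([t-1,t+1])}{\gamma(t)} .
\]

\begin{prop}\label{pr:bvp}
This problem has a unique solution, and $\|\zeta\|\le CT^2\|\chi\|$. If $\chi$ has
no mass in $[0,t]$, then
$|\delta w(t)|+|\delta\bar w(t)|\le C\eps T^3\|\chi\|\gamma(t)$. The constants do not
depend on the angles $\vp_i$.
\end{prop}

\begin{proof}
Put $u_k=\delta q_k\cdot\omega_k$, $y_k=\pm\delta q_k\cdot\omega_k^\perp$ and
$z_k=\pm\delta\theta_k$, where the common sign changes at each collision of
particle $k$. Without a source, between collisions,
\[
 \dot y_k=v_kz_k+O(\eps|\zeta|),\qquad \dot u_k=\delta v_k+O(\eps|\zeta|),\qquad
 \dot z_k,\ \delta\dot w,\ \delta\dot{\bar w}=O(\eps|\zeta|).
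\]
Here $\delta v$ is a bounded linear function of $\delta w$. At time $j$ the frame
turns by $O(\eps^2)$, which causes a jump $O(\eps^2|\zeta|)$.

At a collision of particle $k$, let $\delta r$ and $\delta t$ be the variations of
the collision point and time. On both sides of the collision,
$\delta q_k+v_k\omega_k\delta t$ is the unit tangent to the boundary times
$\delta r$. Hence $u_k$ and $y_k$ are continuous, and
\begin{equation}\label{eq:dr}
 |\delta r|=\frac{|y_k|}{\cos\vp},\qquad
 v_k\delta t=-u_k\pm y_k\tan\vp .
\end{equation}
If $\mathcal K$ is the curvature of the scatterer, the reflection law gives
\[
 z_k^+=z_k^-+\frac{2\mathcal K}{\cos\vp}\,y_k
 \pm(\dot\theta_k^++\dot\theta_k^-)\,\delta t,\qquad
 \delta w_k^+=\delta w_k^-+(\dot w_k^--\dot w_k^+)\,\delta t .
\]
We have $\dot\theta_k^\pm=O(\eps)$ and $\dot w_k^--\dot w_k^+=O(\eps\cos\vp)$.
Therefore
\begin{equation}\label{eq:jump}
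 z_k^+=z_k^-+R\,y_k+O(\eps)u_k,\qquad
 \delta w_k^+=\delta w_k^-+O(\eps)(|u_k|+|y_k|),\qquad
 R=\frac{2\mathcal K+O(\eps)}{\cos\vp}.
\end{equation}
Before time $j$, $\delta\bar w_k$ jumps like $\delta w_k$. The other components do
not jump. The only unbounded coefficient is $R$, and it satisfies
$R\ge c/\cos\vp>0$.

We keep the terms $v_kz_k$, $Ry_k$ and $\delta v_k$, and regard all the others as
an additional source. It is linear in $\zeta$ and has norm at most
$C\eps\|\zeta\|$. In the reduced system each pair $(y,z)=(y_k,z_k)$ is autonomous:
\begin{equation}\label{eq:jacobi}
 \dot y=v_kz,\quad \dot z=0\ \text{ on flights},\qquad
 z^+=z^-+Ry\ \text{ at collisions},\qquad z(0)=z(j+T)=0.
\end{equation}
We claim that its Green function is bounded by $Ce^{-c|t-s|}$.

Let $S_1=(y_1,z_1)$ and $S_2=(y_2,z_2)$ solve the homogeneous equations
in~\eqref{eq:jacobi}, with the value $(1,0)$ at $0$ and at $j+T$ respectively.
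(Here the subscripts label solutions, not particles.) Then $y_1,y_2>0$ and
$z_1\ge0\ge z_2$. The Wronskian $\cW=z_1y_2+y_1|z_2|$ is constant and positive. We
first show that
\begin{equation}\label{eq:wr}
 |S_1(t)|\,|S_2(t)|\le C\cW .
\end{equation}
The products $z_1y_2$ and $y_1|z_2|$ are at most $\cW$. Since $R\ge c$ and flights
are bounded, $y_1\le Cz_1$ after the first collision and $y_2\le C|z_2|$ before the
last one. So $y_1y_2\le C\cW$. The product $z_1|z_2|$ vanishes on the first and
last flights. On any other flight it is constant, and at the end of that flight
$y_1\ge cz_1$. So $z_1|z_2|\le C\cW$, which proves~\eqref{eq:wr}.

The sum $y_1+z_1$ never decreases. It grows by a factor at least $1+c$ over a
complete flight and the next collision. Hence
$|S_1(t)||S_2(s)|\le Ce^{-c(s-t)}\cW$ for $t\le s$. The response to a unit atom at
$s$ is a multiple of $S_1$ before $s$ and a multiple of $S_2$ after $s$. By
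Cramer's rule, the two coefficients are at most $C|S_2(s)|/\cW$ and
$C|S_1(s)|/\cW$. This proves the claim.

For large $T$ it follows that $\|(y,z)\|\le C\|\chi\|$ in the reduced system. The
remaining components are found by integrating from time $0$, and
$\int_0^t\gamma\le T\gamma(t)$. So $\delta w$ and $\delta\bar w$ have norm at most
$CT\|\chi\|$, and $u$ has norm at most $CT^2\|\chi\|$. Since $\eps T^2\to0$, the
contraction principle gives existence, uniqueness and the first bound for the
full system. If $\chi$ has no mass in $[0,t]$, then $\delta w(t)$ and
$\delta\bar w(t)$ are integrals of the additional source alone. This gives the
second bound.
\end{proof}

\subsection{The shadowing map}

Foliate the initial states by the $N$-dimensional planes on which $\theta$, $w$
and all the $q_k\cdot\omega_k$ are constant. Their tangent vectors are those that
satisfy the initial conditions in~\eqref{eq:bc}.

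Let $\mathcal U$ be the open set of pairs $(\bx,\alpha)$ whose $\alpha$-orbit is
as in the previous subsection, with $w$ in the interior of $\Lambda_{3K}$. On
$\mathcal U$, the vector $\Theta(\bx,\alpha)=\theta(j+T)$ of final directions is
smooth. Let $M(\bx,\alpha)$ be its derivative along the plane through $\bx$. By
uniqueness in Proposition~\ref{pr:bvp}, $M$ is invertible. Consider the smooth
differential equation
\begin{equation}\label{eq:shadow}
 \frac{d\bx}{d\alpha}=-M^{-1}\partial_\alpha\Theta .
\end{equation}
Its solutions stay in their planes and keep $\Theta$ constant.

\begin{prop}\label{pr:shadow}
The solution starting at $\bx\in\Omega_j$ exists for $0\le\alpha\le1$. Along it,
the state at a fixed time $t$ moves with speed at most $C\delta_*(t)$, as long as
$t$ is not a collision time. The time and state of the $i$-th collision move with
speed at most $C\delta_*(t_i)$. Each $\cos\vp_i$ changes by a factor at most $2$,
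and $\hw_0,\dots,\hw_j$ do not change.
\end{prop}

\begin{proof}
Let $\zeta(t)$ be the total $\alpha$-derivative of the state at time $t$. It solves
the linearized problem with conditions~\eqref{eq:bc}. Its source is the atom
$\eps^2\xi$ at time $j$, together with the density
\begin{equation}\label{eq:src}
 \eps\,\hn\cdot\omega_k^\perp\Bigl(\frac{v_k}{\bar v_k^2}-\frac1{v_k}\Bigr)
 =O(\eps^2T)
\end{equation}
in the component $\theta_k$ on $[j,j+T]$. By Proposition~\ref{pr:bvp},
$|\zeta(t)|\le C\delta_*(t)$.

This bound holds on both sides of a collision. So~\eqref{eq:jump} gives
$|y_k|\le C\delta_*\cos\vp$ there. By~\eqref{eq:dr}, the collision point and time
move with speed $O(\delta_*)$. The same then holds for the whole state at the
collision, and in particular for $\vp$.

Since $\delta_*=o(\eta)$, conditions (R1)--(R3) persist with $\eta/2$ in place of
$\eta$ for as long as the solution exists, and $w$ stays in a compact subset of the
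interior of $\Lambda_{3K}$. No collision appears or disappears, or crosses an
integer time. Thus the solution stays in a compact subset of $\mathcal U$ and
continues to $\alpha=1$. The last two assertions follow from (R1) and (R3).
\end{proof}

Let $H$ be the time-one map of~\eqref{eq:shadow}. It is a diffeomorphism from a
neighborhood of $\Omega_j$ onto its image, and it preserves the planes. We have
$\Theta(H\bx,1)=\Theta(\bx,0)$, so its Jacobian is
\begin{equation}\label{eq:JacH}
 \operatorname{Jac}H(\bx)=\frac{\det M(\bx,0)}{\det M(H\bx,1)} .
\end{equation}

\subsection{The Jacobian}

\begin{prop}\label{pr:jac}
$|\operatorname{Jac}H-1|\le C\cE$ on $\Omega_j$.
\end{prop}

\begin{proof}
Let $\Psi(t,s)$ be the propagator of the linearized equations. Then
$M=\mathsf C\,\Psi(j+T,0)\,\mathsf B$, where $\mathsf B$ is the inclusion of the
tangent space of the plane and $\mathsf C$ is the projection on $\delta\theta$. Both
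are constant along solutions of~\eqref{eq:shadow}. Put
\[
 \Pi(s)=\Psi(s,0)\,\mathsf B\,M^{-1}\,\mathsf C\,\Psi(j+T,s).
\]
For a vector $\mathsf b$, the solution of the boundary value problem with an atom
$\mathsf b$ at $s$ equals $-\Pi(s)\mathsf b$ just before the atom acts. This source
has norm at most $C|\mathsf b|/\gamma(s)$. By Proposition~\ref{pr:bvp},
\begin{equation}\label{eq:Pi}
 |\Pi(s)|\le CT^2,\qquad
 \text{and the rows $\delta w,\delta\bar w$ of $\Pi(s)$ are }O(\eps T^3).
\end{equation}

Let a prime denote the total $\alpha$-derivative along~\eqref{eq:shadow}. The
propagator is an ordered product of flow propagators and matrices $J_i$.
Differentiating its factors and the collision times gives
\begin{equation}\label{eq:trace}
\begin{aligned}
 (\log|\det M|)'={}&\int_0^{j+T}\tr\bigl(A'(t)\Pi(t)\bigr)\,dt\\
 &+\sum_i\tr\Bigl(\bigl[J_i'J_i^{-1}
 +t_i'\bigl(J_iA(t_i^-)J_i^{-1}-A(t_i^+)\bigr)\bigr]\Pi(t_i^+)\Bigr).
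\end{aligned}
\end{equation}

The matrix $A$ is a smooth function of the state and $\alpha$, so
$A'=\partial_\alpha A+O(\delta_*(t))$. The term $\partial_\alpha A$ vanishes before
time $j$, and afterwards it is the differential of~\eqref{eq:src}. Its columns
$\delta q$ vanish, its columns $\delta\theta$ are $O(\eps^2T)$, and its columns
$\delta w,\delta\bar w$ are $O(\eps)$. Using both parts of~\eqref{eq:Pi}, we get
$|\partial_\alpha A\,\Pi|\le C\eps^2T^3$. So the integrand in~\eqref{eq:trace} is
$O(T^2\delta_*(t))$.

By~\eqref{eq:dr} and the reflection law, $J_i$ is a smooth function of the state at
the collision and of $\alpha$, divided by $\cos\vp_i$. It depends explicitly on
$\alpha$ only through $\dot\theta_k^\pm$, whose $\alpha$-derivative
is~\eqref{eq:src}. By~\eqref{eq:jump}, in the moving frames $J_i$ is the identity
plus a matrix of square zero. With Proposition~\ref{pr:shadow} this gives
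\[
 |J_i|+|J_i^{-1}|\le\frac C{\cos\vp_i},\qquad
 |J_i'|\le\frac{C\delta_*(t_i)}{\cos^2\vp_i},\qquad |t_i'|\le C\delta_*(t_i).
\]
So the $i$-th term of the sum is $O(T^2\delta_*(t_i)/\cos^3\vp_i)$. Every time
interval of length $C$ contains a collision, so the sum of these bounds also
controls the integral. The $\cos\vp_i$ and $\delta_*(t_i)$ stay comparable to their
values at $\alpha=0$. Hence $|(\log|\det M|)'|\le C\cE$. Integrate in $\alpha$, and
use~\eqref{eq:JacH} and $\cE\le1$.
\end{proof}

\subsection{Completion of the proof of Lemma~\ref{lm:dec}}

Part~(b) is contained in Proposition~\ref{pr:shadow}. In particular
$H(\Omega_j)\subset\{\kappa>j\}$.

The first claim of~(a) is in Proposition~\ref{pr:reg}. The density $\rho$ is
Lipschitz, $|H\bx-\bx|\le C\eps^2T^3$, and $\Omega_j$ has bounded volume. By
Propositions~\ref{pr:jac} and~\ref{pr:reg},
\[
 \int_{\Omega_j}\bigl|\rho(H\bx)\operatorname{Jac}H(\bx)-\rho(\bx)\bigr|\,d\bx
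 \le C\eps^2T^3+C\,\bE[\cE;\Omega_j]\le C\eps_1 .
\]
Since $H$ is injective, $H_*(\bP|_{\Omega_j})$ is within $C\eps_1$ of
$\bP|_{H(\Omega_j)}$ in total variation. Comparing total masses gives
$\bP(H(\Omega_j))\ge\bP(\kappa>j)-C\eps_1$. As $H(\Omega_j)\subset\{\kappa>j\}$, this
proves~(a).

For~(c), compare the true and the decoupled flight of a particle after time $j$,
both for the same initial state. Their starting points, directions and
curvatures differ by $O(\eps^2)$. By (R1)--(R3), the true flight misses the other
scatterers by $c\eps^{3/2}$ and ends with $\cos^2\vp\ge c\eps^{3/2}$. An
$O(\eps^2)$ change of the flight changes these distances, and $\cos^2\vp$, by
$O(\eps^2)$. This proves~(c). \qed

\section{Proof of Theorem~\ref{thm:random}}\label{sec:random}

We use perturbed test functions~\cite{PSV}. What needs care is the choice of
coordinates, which must keep the correctors regular where a speed vanishes.

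\subsection{Correctors}

Use again $P_k$ and $w_k=|P_k|$, now in $\bR^d$. On the slow time scale $P$ has
generator $\eps^{-2}\cA+\eps^{-1}\cB$, where $\cA$ describes the collisions and
$\cB=|w|\sum_k\hn\cdot\nabla_{P_k}$. Write $\ell_k=\hn\cdot P_k$. The scattering law
is invariant under rotations and has a density. So there are
$\lambda_1=\lambda(1-c_1)>0$ and $\lambda_2>0$ such that
\[
 \cA\ell_k=-\lambda_1v_k^\beta\ell_k,\qquad
 \cA(\ell_k^2-w_k^2/d)=-\lambda_2v_k^\beta(\ell_k^2-w_k^2/d).
\]
Let $g$ be smooth on the simplex. Put $z_k=w_k^b$ and $f(z)=g(z/\sum_kz_k)$, and
let $f_k,f_{jk}$ be the derivatives of $f$ in $z$. Then
$\cB f=b|w|\sum_kw_k^\beta\ell_kf_k$, so
\[
 f^{(1)}=\frac b{\lambda_1}|w|^{1+\beta}\sum_k\ell_kf_k
 \qquad\text{satisfies}\qquad \cA f^{(1)}=-\cB f .
\]
Differentiating once more,
\[
 \cB f^{(1)}=\frac b{\lambda_1}|w|^b\sum_kf_k+\sum_{j,k}a_{jk}\ell_j\ell_k,\qquad
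 a_{jk}=\frac b{\lambda_1}\bigl((1+\beta)|w|^\beta f_k+b|w|^bw_j^\beta f_{jk}\bigr).
\]
Averaging over directions replaces $\ell_j\ell_k$ by $\delta_{jk}w_k^2/d$ and gives
\[
 bD|w|^b\sum_k\bigl(bz_kf_{kk}+(d+(b-1)v_k^2)f_k\bigr),
\]
which equals $\cG g$ by the chain rule. Hence
\[
 f^{(2)}=\sum_{j\ne k}\frac{a_{jk}\ell_j\ell_k}{\lambda_1(v_j^\beta+v_k^\beta)}
 +\sum_k\frac{a_{kk}(\ell_k^2-w_k^2/d)}{\lambda_2v_k^\beta}
 \qquad\text{satisfies}\qquad \cA f^{(2)}=\cG g-\cB f^{(1)} .
\]

All these functions are homogeneous of degree zero in $P$, so they are functions
of $p$ on the energy sphere. There $f$ and $f^{(1)}$ are $C^1$. The function
$f^{(2)}$ is Lipschitz: the gradient in $P_j$ of
$\ell_j\ell_k/(w_j^\beta+w_k^\beta)$ is $O(w_k^{1-\beta})$, the diagonal quotients
are homogeneous of degree $2-\beta\ge1$, and the factor $w_j^\beta$ in $a_{jk}$ is
always multiplied by $\ell_j$. So $f^{(2)}$ is absolutely continuous along the flow
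between collisions, and $\cB f^{(2)}$ is bounded. We conclude that, uniformly on
the sphere,
\begin{equation}\label{eq:ptf}
 (\eps^{-2}\cA+\eps^{-1}\cB)(f+\eps f^{(1)}+\eps^2f^{(2)})=\cG g+O(\eps).
\end{equation}

\subsection{The limiting process}

Let $V=-\log\sum_kv_k^b=\frac b2\log\sum_kx_k^{2/b}$, a bounded continuous
function. Then $\cG=b^2De^V\cG_1$, where
\[
 \cG_1=\cG_0+\frac{b-1}b\sum_k(v_k^2-x_k)\partial_k,\qquad
 \cG_0=\sum_{j,k}x_j(\delta_{jk}-x_k)\partial_j\partial_k
       +\frac db\sum_k(1-Nx_k)\partial_k .
\]
The operator $\cG_0$ generates a neutral Wright--Fisher diffusion. Its martingale
problem is well posed~\cite{EK}. Its transition probabilities at positive times
are mixtures of Dirichlet laws with positive parameters~\cite{EG}, so they are
equivalent to Lebesgue measure.

The matrix $\Sigma_{kj}=(\delta_{kj}-x_k)\sqrt{x_j}$ satisfies
$(\Sigma\Sigma^*)_{jk}=x_j(\delta_{jk}-x_k)$. Also
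$v_k^2-x_k=\sum_j\Sigma_{kj}\,v_j^2/\sqrt{x_j}$, and $v_j^2/\sqrt{x_j}$ is bounded
because $b\le3$. By Girsanov's theorem, $\cG_1$ inherits both properties of
$\cG_0$. By a time change, the martingale problem for $\cG$ is well posed. On a
compact space, this and~\eqref{eq:ptf} give tightness and convergence
\cite[Sections~3.9 and~4.8]{EK}. This proves~(a).

For~(b), integrate~\eqref{eq:ptf} against a stationary law. Every limit point
$\pi$ of the laws of $x$ then satisfies $\int\cG g\,d\pi=0$ for all smooth $g$. By
Echeverr\'ia's theorem~\cite[Theorem~4.9.17]{EK}, $e^V\pi$ is invariant for
$\cG_1$. That process has at most one invariant probability measure, because its
transition probabilities are all equivalent.

Since $x_k\partial_kV=v_k^2$, we have
\[
 \cG_1g=\pi_1^{-1}\operatorname{div}(\pi_1\Sigma\Sigma^*\nabla g),\qquad
 \pi_1=e^{(b-1)V/b}\prod_kx_k^{d/b-1}.
\]
The flux through the face $x_k=0$ vanishes because of the factor $x_k^{d/b}$. So
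$\int\cG_1g\,\pi_1\,dx=0$, and $\pi_1dx$ is the invariant measure. Thus $\pi$ is
proportional to $e^{-V/b}\prod_kx_k^{d/b-1}dx$.

Finally, write the measure $\prod_kz_k^{d/b-1}dz=b^N\prod_kw_k^{d-1}dw$ in the
coordinates $(\sum_kz_k,x)$ and in the coordinates $(|w|,v)$. This shows that
$\prod_kx_k^{d/b-1}dx$ corresponds to the density
$\mathrm{const}\cdot(\sum_kv_k^b)^{-dN/b}\prod_kv_k^{d-1}$ on the sphere.
Multiplying by $e^{-V/b}=(\sum_kv_k^b)^{1/b}$ gives~\eqref{eq:stat}. \qed

\section{When a Particle Stops}\label{sec:zero}

Near $v_k=0$, equation~\eqref{eq:SDE} makes $v_k$ behave like a time-changed
Brownian motion, so the speeds do reach zero. For random collisions
Theorem~\ref{thm:random} describes what happens next. We expect the deterministic
system to follow the same process, with $d=2$ and $\beta=1$, and to have the
limiting stationary distribution~\eqref{eq:stat}. Neither statement is proved
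here.

When $v_k$ is of order $\sqrt\eps$, the path of the particle bends as strongly as
the scatterers do. The linearized equations are then no longer close
to~\eqref{eq:jacobi}, and Proposition~\ref{pr:bvp} is not available. A related
difficulty with slow particles arises in~\cite{Ca}.

It would not be enough to show that such episodes are short. Modify the system
by reversing all the velocities whenever the smallest speed falls to a level
$a_\eps$, where $a_\eps\to0$. The modified system is reversible, preserves $\mu$,
and agrees with ours while the speeds are larger than $a_\eps$. Yet after the first
reversal it retraces its past, so its speeds do not have the expected Markov
limit. An extension of Theorem~\ref{thm:main} to all times must therefore use
specific information about the motion of a nearly stopped particle.

\end{document}
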